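\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{geometry}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{flushleft}
{\Large\bf The inverse spectral problem for canonical\\[0.5ex] systems with turning points}
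\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small
\textbf{Abstract:}
We determine how many sign changes of the Hamiltonian de~Branges' uniqueness theorem survives. Up to trivial cancellations, two piecewise semi-definite Hamiltonians with the same monodromy matrix, or the same Weyl coefficient, coincide if together they have at most three turning points. With four turning points this is false. In particular, uniqueness holds in the class of systems with one turning point and fails in the class with two. For one turning point we also characterise the monodromy matrices. Only local integrability of the Hamiltonian is assumed.

\medskip\noindent
\textbf{AMS MSC 2020:} 34A55, 34B20, 46E22, 47B50, 30D15
}

\section{Introduction}

Let $H$ be an integrable function on $(0,L)$ whose values are real symmetric $2\times2$-matrices, and let $J=\mat0{-1}10$. The canonical system with Hamiltonian $H$ is the equation $y'=zJHy$, where $z\in\C$. Its solutions are encoded in the matrix $W_H(t,z)$ defined by
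\begin{equation}\label{system}
\frac{\partial}{\partial t}W_H(t,z)J=zW_H(t,z)H(t),\qquad W_H(0,z)=I,
\end{equation}
and $W_H:=W_H(L,\cdot)$ is its \emph{monodromy matrix}. This is a real entire matrix function with $\det W_H=1$ and $W_H(0)=I$. Denote by $\cM_0$ the set of all matrices $W$ with these properties for which the kernel
\begin{equation}\label{kernel}
\frac{W(z)JW(w)^*-J}{z-\overline w}
\end{equation}
is positive. By de~Branges' theorem \cite{dB}, the elements of $\cM_0$ are exactly the monodromy matrices of Hamiltonians $H\ge0$, and $W_H$ determines $H$ up to reparametrisation.

What remains of this theorem without positivity? M.G.~Krein and H.~Langer raised the question for kernels with finitely many negative squares, and Kaltenb\"ack and Woracek answered it \cite{KW}: the Hamiltonian stays positive but acquires inner singularities. Recently M.~Langer and Woracek \cite{LW2} showed that such a singularity acts through an interface condition. The monodromy matrix then becomes a product of contributions of $H$ and a triangular polynomial matrix.

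Here we give up positivity in the most direct way, by letting $H$ change its sign at finitely many \emph{turning points}. The monodromy matrix is again a product, now of elements of $\cM_0$ alternating with inverses of such elements. In general \eqref{kernel} has infinitely many negative squares, the underlying space is a Krein space, and no spectral measure is available. Inverse results for sign-changing coefficients are known in special situations. Eckhardt and Kostenko \cite{EK} solved the problem for indefinite strings by a reduction to positive Hamiltonians. Freiling and Yurko \cite{FY} treated second order equations with turning points under regularity assumptions that give asymptotics of solutions. We know of no earlier result for general Hamiltonians, even with a single turning point.

There is one obvious obstruction to uniqueness: after a turning point the system may retrace its own path. We call a Hamiltonian \emph{reduced} if this does not happen. Our main result is the following.
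\begin{quote}
\emph{Two reduced Hamiltonians with the same monodromy matrix coincide, up to reparametrisation, if together they have at most three turning points. For every $\nu\in\{0,\dots,4\}$ there are two different reduced Hamiltonians with $\nu$ and $4-\nu$ turning points that have the same monodromy matrix. Both statements also hold for Weyl coefficients.}
\end{quote}
See Theorems~\ref{unique} and~\ref{counter}. The case $\nu=0$ shows that the monodromy matrix does not even reveal whether a reduced Hamiltonian is definite. For one turning point we solve the existence problem as well. By Theorem~\ref{one}, a real entire matrix $W$ with $\det W=1$ and $W(0)=I$ belongs to a Hamiltonian that is first positive and then negative if and only if it maps at least three Nevanlinna functions to Nevanlinna functions.

The positive results follow from a factorisation theorem, Theorem~\ref{order}. The counterexample is built from real entire functions of order less than one that satisfy $ABC=A+B+C+2$; they are constructed in Section~\ref{curve}. Two comments on sources and scope are in order.
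\begin{itemize}
\item[$\triangleright$]
Lemma~\ref{factor} is an infinite-index relative of the factorisation of generalised Nevanlinna functions in \cite{DLLS}, and Lemma~\ref{local} is in the spirit of the local uniqueness theorem of \cite{LW1}. The action of general entire matrices on Nevanlinna functions also appears in \cite{Rem2}. The cubic equation and its charts come from frieze patterns and cluster algebras \cite{Cox,FZ}. Relations of this kind have \emph{complex} entire solutions of order less than one, given by Sibuya's Stokes multipliers \cite{Sib}; we need real solutions with a sign condition, and obtain them in a different way. Lemma~\ref{RH} is a version of the construction of Adamjan, Arov and Krein \cite{AAK}.
\item[$\triangleright$]
We do not combine turning points with inner singularities, and we do not characterise the monodromy matrices of systems with two or more turning points. The counterexample is obtained from a fixed point theorem and is not explicit.
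\end{itemize}

\section{Reminder about canonical systems}

\subsection{Hamiltonians with turning points}

\begin{definition}
Let $0\le L\le\infty$. A \emph{Hamiltonian} on $(0,L)$ is a measurable function $H$ with real symmetric $2\times 2$-matrices as values and $|\tr H|=1$ a.e., which has the following property. There are points $0<t_1<\dots<t_\nu<L$ such that on the intervals cut out by them we have alternately $H\ge0$ and $H\le0$ a.e., beginning with either sign. If $L=\infty$, we require $H\ge0$ on the last interval.

The $t_j$ are the \emph{turning points}, and $\nu(H):=\nu$. We set
\[
H_t^+(s):=H(t+s),\qquad H_t^-(s):=-H(t-s),\qquad s>0.
\]
A turning point $t$ is a \emph{fold} if $H_t^+=H_t^-$ a.e.\ near $0$. A Hamiltonian without folds is \emph{reduced}.
\end{definition}

\noindent
The condition on the trace only fixes the parametrisation. From \eqref{system} we obtain
\begin{equation}\label{shift}
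W_{H_t^\pm}(s,z)=W_H(t,z)^{-1}W_H(t\pm s,z).
\end{equation}
Hence the two sides of a fold can be deleted without changing the monodromy matrix.

For $X=\mat abcd$ we write $X\star m:=(am+b)/(cm+d)$. If $L=\infty$, the \emph{Weyl coefficient} is $q_H(z):=\lim_{t\to\infty}W_H(t,z)\star i$ for $z$ in the upper half-plane $\C_+$. It satisfies $q_H=W_H(t,\cdot)\star q_{H_t^+}$ for all $t$.

\subsection{Functions of bounded type}

We put $f^\#(z):=\overline{f(\overline z)}$ and call $f$ \emph{real} if $f=f^\#$. A function on $\R$ is \emph{Poisson integrable} if it lies in $L^1(\mathrm dt/(1+t^2))$. For Hardy spaces, the Smirnov class and functions of bounded type see \cite{Gar}.

An entire function $f$ is a \emph{Cartwright function} if $f$ and $f^\#$ are of bounded type in $\C_+$. By Krein's theorem \cite[Lecture~16]{Lev}, such a function $f\ne0$ has exponential type, and $\log|f|$ is Poisson integrable. We use two standard consequences:
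\begin{itemize}
\item[(C1)] A Cartwright function of polynomial growth on the imaginary axis is a polynomial.
\item[(C2)] A real Cartwright function with finitely many zeros is a polynomial.
\end{itemize}
Entire functions of order less than one are Cartwright functions and belong to the Smirnov class of $\C_+$.

Let $\cC$ be the group of all $2\times2$-matrices $X$ of real Cartwright functions with $\det X=1$ and $X(0)=I$. Let $\cN$ consist of the constant $\infty$ and all analytic functions $m$ on $\C_+$ with $\Im m\ge0$. A finite $m\in\cN$ is extended to the lower half-plane by symmetry, and $\mu_m$ is the measure in
\[
m(z)=\alpha+\beta z+\int_\R\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\dd\mu_m(t),\qquad\alpha\in\R,\ \beta\ge0.
\]

\subsection{The positive definite case}

We use two results from de~Branges' theory; see \cite{dB,Win} and the expositions \cite{Rem,Rom}.
\begin{itemize}
\item[(B1)]
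The map $H\mapsto W_H$ is a bijection from the Hamiltonians $H\ge0$ with $L<\infty$ onto $\cM_0$. The map $H\mapsto q_H$ is a bijection from those with $L=\infty$ onto $\cN$. Moreover, $\cM_0\subseteq\cC$.
\item[(B2)]
Let $\mathcal H\ne\{0\}$ be a de~Branges space that is invariant under the difference quotients $f\mapsto(f(z)-f(w))/(z-w)$. Then there is $W\in\cM_0\setminus\{I\}$ with the following properties. Each measure $\mu_m$ for which $\mathcal H\subseteq L^2(\mu_m)$ isometrically is the measure of a function in $W\star\cN$. At $z=iy$, $y\to\infty$, all functions in $W\star\cN$ are $o(y)$, and any two of them differ by $o(1)$.
\end{itemize}
For (B2) see \cite[Theorems~23, 27, 32]{dB}. The last sentence holds when the Hamiltonian of $W$ is chosen not to start with an interval where it equals $\mat1000$. Indeed, the disc $W(iy)\star\C_+$ has diameter $\mathrm{const}/(yK(iy,iy))$, where $K$ is the reproducing kernel of $\mathcal H$.

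By (B1), $\cM_0$ is closed under products, and $W\star\cN\subseteq\cN$ for $W\in\cM_0$. The class $\cM_0$ is invariant under conjugation by constant matrices in $SL_2(\R)$, and
\begin{equation}\label{flip}
D\cM_0D=\{W^{-1}:W\in\cM_0\},\qquad D:=\mat100{-1}.
\end{equation}
The latter set consists of the monodromy matrices of negative Hamiltonians.

We call $W\in\cM_0$ an \emph{initial part} of $m\in\cN$ if $m\in W\star\cN$. By (B1), the initial parts of $q_H$, $H\ge0$, are exactly the matrices $W_H(t,\cdot)$, $t\ge0$. Therefore two different functions in $\cN$ have a largest common initial part. The matrix $\mat1{\beta z}01$ is an initial part of $m\neq\infty$ when $0\le\beta\le\lim_{y\to\infty} m(iy)/(iy)$, and it is an initial part of $\infty$ for all $\beta\ge0$.

\section{Uniqueness for at most three turning points}

\subsection{Matrices that preserve two Nevanlinna functions}

For a matrix function $X$ we set $\cS(X):=\{m\in\cN:X\star m\in\cN\}$.

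\begin{theorem}\label{order}
Let $X\in\cC$, and let $m,\tilde m$ be two different elements of $\cS(X)$. Let $V$ be the largest common initial part of $m$ and $\tilde m$, and let $U$ be that of $X\star m$ and $X\star\tilde m$. Then $X=UV^{-1}$.
\end{theorem}

\begin{remark}
One function is not enough. If $p$ is a real polynomial with $p(0)=0$ and $\deg p\ge2$, then the interface matrix $X=\mat1p01$ from \cite{LW2} has $\cS(X)=\{\infty\}$. In contrast, $\cS(UV^{-1})$ contains all of $V\star\cN$.
\end{remark}

\noindent
The proof needs two lemmas.

\begin{lemma}\label{factor}
Let $X=\mat abcd\in\cC$ with $c\ne0$, and let $m\in\cS(X)$ be such that $m$ and $\hat m:=X\star m$ are finite. Then there are real Cartwright functions $R,\hat R$, non-negative on $\R$, with $R\hat R=c^2$ and
\[
R\Bigl(m+\frac dc\Bigr)\in\cN,\quad \hat R\Bigl(\hat m-\frac ac\Bigr)\in\cN,\quad
\int\frac{R\dd\mu_m}{1+t^2}+\int\frac{\hat R\dd\mu_{\hat m}}{1+t^2}<\infty.
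\]
The functions $R,\hat R$ can be chosen independently of $m$.
\end{lemma}

\begin{proof}
Since $\hat m$ is finite, $cm+d$ has no zeros in $\C_+$. Put $q:=m+d/c$, so that
\begin{equation}\label{mhat}
\hat m-\frac ac=-\frac1{c^2q}.
\end{equation}
The function $q$ is of bounded type, and $\Im q\ge0$ a.e.\ on $\R$. With $\arg q(t)\in[0,\pi]$ define
\[
n(z):=\exp\biggl(\frac1\pi\int_\R\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)\arg q(t)\dd t\biggr),\qquad R:=\frac nq,\qquad \hat R:=\frac{c^2}R.
\]
Then $n\in\cN$, and $\hat R(\hat m-a/c)=-1/n\in\cN$. In $\C_+$ the function $R$ is analytic and of bounded type, and it has the same zeros as $c$. We continue it across the real line.

Let $x_0\in\R$ with $c(x_0)\ne0$. For $z=x+iy\in\C_+$ near $x_0$ we have, with suitable $K,\eta>0$,
\[
\Im q\ge-Ky,\qquad\Im\frac{-1}{c^2q}\ge-Ky,\qquad\Re c^{-2}\ge\eta.
\]
If $q(z)=-is$ with $s>0$, these give $s\le Ky$ and $\eta/s\le Ky$, which is impossible for small $y$. Thus $q$ omits the negative imaginary axis near $x_0$, and there $\arg R$ is a bounded harmonic function with boundary values zero. By reflection, $R$ is analytic at $x_0$ and positive on the adjacent interval.

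Now let $x_0$ be a real zero of $c$, of order $p$. In a punctured disc around $x_0$ the function $R$ is analytic, real and zero-free. Hence it is the product of a meromorphic function and $\exp\phi(1/(x_0-z))$, with $\phi$ real entire. As $R$ is of bounded type, so is $e^\phi$, and (C2) shows that $\phi$ is constant. Thus $R(z)\sim\gamma(z-x_0)^l$ with $\gamma>0$ and $l$ even.

To find $l$, note that a Nevanlinna function can be asymptotic to $\gamma'(iy)^j$ at $x_0+iy$, with real $\gamma'\ne0$, only if $j=0$ or $j=\sgn\gamma'$. Write $d/c\sim\delta(z-x_0)^{-p}$. The leading coefficient of $a/c$ has the same sign as $\delta$, since $a(x_0)d(x_0)=1$. Recall that $iy\,m(x_0+iy)\to-\mu_m(\{x_0\})$. If $p\ge2$ or $\delta<0$, then $q(x_0+iy)\sim\delta'(iy)^{-p}$ with $\sgn\delta'=\sgn\delta$. From $Rq\in\cN$ we obtain
\begin{equation}\label{l}
l=p\quad\text{if $p$ is even},\qquad l=p+\sgn\delta\quad\text{if $p$ is odd}.
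\end{equation}
If $p=1$ and $\delta>0$, then $\hat m-a/c$ is asymptotic to a negative multiple of $(iy)^{-1}$. Now $\hat R(\hat m-a/c)\in\cN$ gives $l=2$, so \eqref{l} holds again.

In particular $0\le l\le2p$. Therefore $R$ and $\hat R$ are real Cartwright functions whose zeros depend only on $X$. By (C2) they are independent of $m$ up to a positive factor.

Off the zeros of $c$, Stieltjes inversion gives $\mathrm d\mu_n=R\dd\mu_m$. At a real zero $x_0$ of $c$ with $R(x_0)\ne0$ we have $p=1$ and $\delta<0$, so $\mu_n(\{x_0\})\ge R(x_0)\mu_m(\{x_0\})$. Thus $R\dd\mu_m\le\mathrm d\mu_n$. In the same way $\hat R\dd\mu_{\hat m}\le\mathrm d\mu_{-1/n}$.
\end{proof}

\begin{lemma}\label{local}
Let $m\ne\tilde m$ be finite functions in $\cN$. Assume that there is a non-zero Cartwright function $f\in L^2(\mu_m+\mu_{\tilde m})$ with
\begin{equation}\label{decay}
\lim_{y\to\infty}y\,|f(\pm iy)|^2\,|m(iy)-\tilde m(iy)|=0.
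\end{equation}
Then $m$ and $\tilde m$ have a common initial part different from $I$.
\end{lemma}

\begin{proof}
By (C1), $f$ does not tend to zero at both ends of the imaginary axis. Hence
\begin{equation}\label{liminf}
\liminf_{y\to\infty}|m(iy)-\tilde m(iy)|=0.
\end{equation}
So $m$ and $\tilde m$ have the same linear term $\beta z$, and $m(iy)-\tilde m(iy)=o(y)$. Consequently, the linear space $\mathcal L$ of all Cartwright functions in $L^2(\mu_m+\mu_{\tilde m})$ that satisfy \eqref{decay} is invariant under difference quotients. It is also invariant under $f\mapsto f^\#$.

For $f,g\in\mathcal L$ we claim that
\begin{equation}\label{cauchy}
f(z)g(z)\bigl(m(z)-\tilde m(z)\bigr)=\int\frac{f(t)g(t)}{t-z}\dd(\mu_m-\mu_{\tilde m})(t).
\end{equation}
The difference of the two sides is entire, is of bounded type in both half-planes, and tends to zero along the imaginary axis. So it vanishes by (C1).

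Multiply \eqref{cauchy} by $z=iy$ and let $y\to\infty$. This shows that $L^2(\mu_m)$ and $L^2(\mu_{\tilde m})$ induce the same inner product on $\mathcal L$. Further, \eqref{cauchy} yields
\[
|f(z)|^2\le\frac{2\|f\|^2}{|\Im z|\,|m(z)-\tilde m(z)|}.
\]
The logarithm of the denominator is locally integrable in the plane, and $\log|f|$ is subharmonic. Thus point evaluations on $\mathcal L$ are locally uniformly bounded, and the difference quotients are bounded operators. The completion of $\mathcal L$ is therefore a de~Branges space as in (B2), and it is contained isometrically in both $L^2$-spaces.

With $W$ from (B2) we can write
\[
m=\alpha+\beta z+W\star\tau,\qquad \tilde m=\tilde\alpha+\beta z+W\star\tilde\tau,
\]
where $\tau,\tilde\tau\in\cN$ and $\alpha,\tilde\alpha\in\R$. By \eqref{liminf} we have $\alpha=\tilde\alpha$. Hence $\mat1{\alpha+\beta z}01W\mat1{-\alpha}01\in\cM_0\setminus\{I\}$ is a common initial part.
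\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Replacing $X,m,\tilde m$ by $U^{-1}XV$, $V^{-1}\star m$, $V^{-1}\star\tilde m$, we may assume that $U=V=I$. Suppose that $X\ne I$. After conjugation by a suitable constant rotation, $c\ne0$ and the four Nevanlinna functions are finite. Take $R,\hat R$ from Lemma~\ref{factor}. The situation is symmetric under $X\leftrightarrow X^{-1}$, $R\leftrightarrow\hat R$.

Assume first that $c$ has infinitely many zeros. By symmetry we may suppose that $R$ does. Let $\Theta$ be the Blaschke product formed with the zeros of $R$ in $\C_+$. Then $R/\Theta$ is entire and has only zeros of even order. So $R/\Theta=F^2$ with a Cartwright function $F$, and
\[
FF^\#=R,\qquad F^\#=\Theta F.
\]
The function $R(m-\tilde m)$ is a difference of two Nevanlinna functions. After conformal transfer to the disc it therefore lies in $H^{1/2}$, and so does its analytic quotient $F^2(m-\tilde m)$ by $\Theta$. This implies
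\[
F(iy)^2\bigl(m(iy)-\tilde m(iy)\bigr)=O(y^2).
\]
Divide $F$ by a quadratic polynomial formed with two of its zeros. The quotient satisfies the assumptions of Lemma~\ref{local}, which contradicts $V=I$.

Assume now that $c$ has finitely many zeros. Then $c,R,\hat R$ are polynomials by (C2). Since $c(0)=0$, we may suppose that $\deg R\ge2$. Then $m+d/c$ and $\tilde m+d/c$ are $O(1/y)$ at $z=iy$, and $d$ is a polynomial by (C1). Hence $m$ and $\tilde m$ are both of the form $\beta z+\alpha+O(1/y)$, with the same $\beta\ge0$ and $\alpha\in\R$. If $\beta>0$, then $\mat1{\beta z}01$ is a common initial part. If $\beta=0$, then each of $-1/(m-\alpha)$ and $-1/(\tilde m-\alpha)$ equals $\infty$ or has a positive linear term. These two functions have a non-trivial common initial part, and hence so do $m$ and $\tilde m$. Again this contradicts $V=I$.
\end{proof}

\subsection{Systems with one turning point}

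\begin{theorem}\label{one}
Let $W$ be a real entire $2\times2$-matrix function with $\det W=1$ and $W(0)=I$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $W=W_H$ for a Hamiltonian with $H\ge0$ on $(0,s)$ and $H\le0$ on $(s,L)$, where $0\le s\le L<\infty$.
\item[\rm(ii)] $\cS(W)$ has at least three elements.
\item[\rm(iii)] $W\in\cC$, and $\cS(W)$ has at least two elements.
\end{enumerate}
In this case exactly one Hamiltonian as in {\rm(i)} is reduced. For this Hamiltonian,
\begin{equation}\label{SW}
\cS(W)=V\star\cN,\qquad V:=W_{H_L^-}(L-s,\cdot).
\end{equation}
\end{theorem}

\begin{remark}
Two functions do not suffice in (ii), as $W=\operatorname{diag}(e^z,e^{-z})$ with $\cS(W)=\{0,\infty\}$ shows. For the opposite order of signs apply the theorem to $DWD$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{one}]
By \eqref{shift}, condition (i) means that $W=UV^{-1}$ with $U,V\in\cM_0$. This implies (ii), and it follows from (iii) by Theorem~\ref{order}.

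Assume (ii). Represent three elements of $\cS(W)$ by vectors $f_j$ of the form $(m,1)^T$ or $(1,0)^T$, and their images by vectors $\hat f_j$ of the same form. Then $Wf_j=g_j\hat f_j$ with analytic functions $g_j$, and
\[
g_ig_j=\frac{\det(f_i,f_j)}{\det(\hat f_i,\hat f_j)},\qquad i\ne j.
\]
So each $g_j^2$ is of bounded type. The same is then true of $g_j$ and of $W$, which proves (iii).

Deleting a maximal fold, we obtain a reduced $H$. This means that $U$ and $V$ have no common right factor in $\cM_0$ other than $I$. Suppose that $m\in\cS(W)\setminus V\star\cN$, and apply Theorem~\ref{order} to $m$ and $V\star i$. We get $W=U_0V_0^{-1}$, where $V=V_0V_1$ with $V_1\in\cM_0\setminus\{I\}$. Then $U=U_0V_1$, a contradiction. This proves \eqref{SW}. Finally, $V$ is the largest initial part shared by all elements of $V\star\cN$. Hence $W$ determines $V$ and $U=WV$, and by (B1) it determines $H$.
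\end{proof}

\subsection{The uniqueness theorem}

\begin{theorem}\label{unique}
Let $H$ and $\tilde H$ be reduced Hamiltonians on $(0,L)$ and $(0,\tilde L)$ with $\nu(H)+\nu(\tilde H)\le3$.
\begin{enumerate}
\item[\rm(i)] If $L=\tilde L=\infty$ and $q_H=q_{\tilde H}$, then $H=\tilde H$ a.e.
\item[\rm(ii)] If $L,\tilde L<\infty$ and $W_H=W_{\tilde H}$, then $L=\tilde L$ and $H=\tilde H$ a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $H\ne\tilde H$, and delete the largest initial interval on which they agree. For $t>0$ put $G(t):=H(t)$ and $G(-t):=-\tilde H(t)$. The function $G$ on $\R$ has no folds and at most four turning points. It is negative near $-\infty$ and positive near $+\infty$, so it has one or three. By \eqref{shift} and the assumption,
\[
q_{G_t^+}=q_{G_t^-}\qquad\text{for all }t\in\R.
\]
If $t_1$ is the only turning point, then $G_{t_1}^+$ and $G_{t_1}^-$ are positive. They agree by (B1), so $t_1$ is a fold.

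If there are three turning points $t_1<t_2<t_3$, then Theorem~\ref{one} applies to the restriction of $G$ to $(t_1,t_3)$. Its monodromy matrix maps $q_{G_{t_3}^+}\in\cN$ to $q_{G_{t_1}^+}=q_{G_{t_1}^-}\in\cN$. By \eqref{SW}, the matrix $W_{G_{t_3}^-}(t_3-t_2,\cdot)$ is an initial part of $q_{G_{t_3}^+}$. So $t_3$ is a fold. Both cases are contradictory.

(ii) Suppose that $H$ and $\tilde H$ end with opposite signs and have three turning points in total. Then they begin with equal signs, and we pass to $H_L^-$ and $\tilde H_{\tilde L}^-$. Whenever both Hamiltonians end with a negative sign, we pass to $-H$ and $-\tilde H$. These operations preserve the equality of the monodromy matrices.

Now append to both Hamiltonians the same constant positive Hamiltonian on a half-line, chosen so that no fold arises. The results have at most three turning points in total and the same Weyl coefficient. By (i) they agree. If $L\ne\tilde L$, then $W_H$ and $W_{\tilde H}$ would differ by a factor in $\cM_0\setminus\{I\}$. So $L=\tilde L$.
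\end{proof}

\section{Real entire curves on a cubic surface}\label{curve}

The counterexample rests on the following result.

\begin{theorem}\label{ABC}
There are non-constant real entire functions $A,B,C$ of order less than one that are negative on $\R$ and satisfy
\begin{equation}\label{cubic}
ABC=A+B+C+2.
\end{equation}
\end{theorem}

\noindent
The surface \eqref{cubic} contains many copies of $(\C\setminus\{0\})^2$, and each of them carries exponential curves. We use a different copy on each annulus of a geometric sequence. Every change of chart transforms the pair of exponents linearly, and the charts can be arranged so that the exponents tend to zero.

\subsection{Charts and a linear recurrence}

Let $\mathbb S\subseteq\C^3$ be the surface \eqref{cubic}. On $\mathbb S$ we have
\begin{equation}\label{ident}
(A+1)(B+1)=(AB-1)(C+1),\qquad(AB-1)(AC-1)=(A+1)^2,
\end{equation}
and likewise for all permutations of $A,B,C$. Define rational functions on $\mathbb S$ by
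\[
\xi_0=AC-1,\quad\xi_1=A,\quad\xi_2=\frac{C+1}{B+1},\quad\xi_3=\frac{C+1}{A+1},\quad\xi_4=B,
\]
and let $\xi_{k+5}$ arise from $\xi_k$ by interchanging $B$ and $C$. Put $\epsilon_k=-1$ if $k\equiv1\pmod5$, and $\epsilon_k=1$ otherwise. From \eqref{cubic} and \eqref{ident} one checks that
\begin{equation}\label{exchange}
\xi_{k-1}\,\xi_{k+1}^{\epsilon_k}=1+\xi_k,\qquad k\ge1,
\end{equation}
and that the coordinates are recovered from $(\xi_k,\xi_{k+1})$ as follows.
\[
\begin{array}{c|lll|l}
k&&&&\text{condition}\\\hline
0&A=\xi_1&AC-1=\xi_0&AB-1=(1+\xi_1)^2/\xi_0&\text{none}\\
1&A=\xi_1&AC-1=(1+\xi_1)\xi_2&AB-1=(1+\xi_1)/\xi_2&\xi_1\ne-1\\
2&C=\xi_2+\xi_3&A=(1+\xi_2)/\xi_3&B=(1+\xi_3)/\xi_2&\xi_2+\xi_3\ne-1\\
3&B=\xi_4&BC-1=(1+\xi_4)\xi_3&AB-1=(1+\xi_4)/\xi_3&\xi_4\ne-1\\
4&B=\xi_4&AB-1=\xi_5&BC-1=(1+\xi_4)^2/\xi_5&\text{none}
\end{array}
\]
The table continues with period five, up to the interchange of $B$ and $C$. Its $k$th row defines a holomorphic map $\Psi_k\colon(\C\setminus\{0\})^2\to\mathbb S$, and
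\begin{equation}\label{glue}
\Psi_{k-1}(u,v)=\Psi_k(v,w)\qquad\text{whenever }uw^{\epsilon_k}=1+v.
\end{equation}
The condition in the last column ensures that the value of $\Psi_k$ differs from $(-1,-1,-1)$.

Since $1+e^{tz}=2e^{tz/2}\cosh(tz/2)$, the recurrence for the exponents that corresponds to \eqref{exchange} is
\[
t_{k-1}+\epsilon_kt_{k+1}=\tfrac12t_k.
\]
Five steps of it give
\[
\binom{t_6}{t_7}=\frac1{32}\begin{pmatrix}28&10\\10&-33\end{pmatrix}\binom{t_1}{t_2}.
\]
This matrix has the eigenvalue $\lambda=(\sqrt{4121}-5)/64=0.9249\ldots$. We fix the solution with $t_{k+5}=\lambda t_k$ and $t_1=1$. Rounded to three decimals, it is
\begin{equation}\label{values}
(t_0,\dots,t_5)=(0.660,\ 1,\ 0.160,\ -0.920,\ -0.620,\ 0.610).
\end{equation}
Put $s_k:=\sgn t_k$ and $\vartheta_k:=t_{k+1}/t_k$. Both sequences have period five.

The map $\varphi_k(\theta):=(\frac12-\epsilon_k\theta)^{-1}$ sends $\vartheta_k$ to $\vartheta_{k-1}$, and $|\varphi_k'(\vartheta_k)|=\vartheta_{k-1}^2$. The product of these derivatives over a period has modulus $\lambda^2<1$. Hence we can fix compact intervals $I_k=I_{k+5}$ around $\vartheta_k$, of length at most $10^{-3}|\vartheta_k|$, such that
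\begin{equation}\label{intervals}
\varphi_k(I_k)\subseteq\operatorname{int}I_{k-1}.
\end{equation}

\subsection{Splitting the zeros}

In the rest of this section all $O$-constants are absolute.

\begin{lemma}\label{split}
Let $\delta>0$ be sufficiently small. Let $N\in2\pi\mathbb N$ with $N\ge1/\delta$, let $n\in\mathbb Z$ with $|n|\le\delta N$, and let $\sigma,s\in\{\pm1\}$. Let $h$ be real and analytic on $\frac12<|\zeta|<2$, with $|h(\zeta)-s\zeta|\le\delta$. Then there is $\rho=1+O(\delta)$ such that, near the circle $|\zeta|=\rho$,
\[
1+\sigma\zeta^ne^{Nh(\zeta)}=\sigma'\zeta^{n'}e^{N(g^+(\zeta)+g^-(\zeta))}.
\]
Here $g^\pm$ are real, $g^+$ is analytic for $|\zeta|\le\rho$ with $g^+(0)=0$, and $g^-$ is analytic for $|\zeta|\ge\rho$ and at $\infty$. Moreover, the following statements hold.
\begin{enumerate}
\item[\rm(i)] The sign $\sigma'$ and the integer $n'\in\{N/\pi-1,N/\pi\}$ do not depend on $h$.
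\item[\rm(ii)] The restrictions of $g^+$ to $|\zeta|\le\frac23$ and of $g^-$ to $|\zeta|\ge\frac32$ are $O(1)$ and depend continuously on $h$. Further, $(g^+)'(0)=s/2+O(\delta)$.
\item[\rm(iii)] For real $\zeta$, the numbers $g^+(\zeta)-s\zeta/2$ {\rm(}if $|\zeta|\le\rho${\rm)} and $g^-(\zeta)+\frac{n'}N\log|\zeta|$ {\rm(}if $|\zeta|\ge\rho${\rm)} lie within $O(\delta|\zeta|)$ of the interval $[0,|\zeta|/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\zeta$ by $-\zeta$ if necessary, we assume that $s=1$. Write $\sigma=e^{i\pi\alpha}$ with $\alpha\in\{0,1\}$, and put
\[
w(\zeta):=i\pi\alpha+n\log\zeta+Nh(\zeta)-iN.
\]
In a fixed neighbourhood of the upper unit semicircle we have $w/N=\zeta-i+O(\delta)$ and $w'/N=1+O(\delta)$. So $w$ has exactly one zero $\zeta_0$ there. It equals $i+O(\delta)$ and depends continuously on $h$. Let $\rho:=|\zeta_0|$.

On the upper semicircle of radius $\rho$ we have $\Re w\ge0$ to the right of $\zeta_0$ and $\Re w\le0$ to the left of it. Within distance $\frac12$ of $\zeta_0$ we have $|\Im w|\le|\Re w|$, and elsewhere $|\Re w|\ge N/4$. Hence $\Re(1+e^{-w})\ge\frac12$ on the right arc and $\Re(1+e^w)\ge\frac12$ on the left arc. A continuous logarithm of $1+\sigma\zeta^ne^{Nh}=1+e^w$ is thus given by
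\[
G:=iN+w+\log(1+e^{-w})\ \text{ on the right},\qquad G:=iN+\log(1+e^w)\ \text{ on the left}.
\]
We have $\Im G(\rho)=\pi\alpha$ and $\Im G(-\rho)=N$. Set
\[
\sigma':=\sigma,\qquad n':=N/\pi-\alpha,\qquad g:=(G-i\pi\alpha-n'\log\zeta)/N.
\]
By reflection, $g$ extends to a real, single-valued analytic function near the whole circle. Let $g=g^++g^-$ be its Laurent decomposition. Continuity in $h$ follows from Cauchy's formula.

On the unit circle and on the discs $|\zeta\pm1|\le\frac14$ we have $g(\rho\zeta)=g_0(\zeta)+O(\delta)$, where
\[
g_0(\zeta):=\zeta-\tfrac1\pi\log\zeta\quad(\Re\zeta\ge0),\qquad g_0(\zeta):=-\tfrac1\pi\log(-\zeta)\quad(\Re\zeta\le0).
\]
For $\pm\Re\zeta>0$ we have $\int_0^\infty\log(1+\zeta^2/y^2)\dd y=\pm\pi\zeta$. So $g_0=g_0^++g_0^-$ with
\[
g_0^+(\zeta)=\frac\zeta2+\frac1{2\pi}\int_1^\infty\log\Bigl(1+\frac{\zeta^2}{y^2}\Bigr)\dd y,\qquad
g_0^-(\zeta)=\frac1{2\pi}\int_0^1\log\Bigl(\frac1{\zeta^2}+\frac1{y^2}\Bigr)\dd y.
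\]
Cauchy's formula gives $g^\pm(\rho\zeta)=g_0^\pm(\zeta)+O(\delta)$ at a fixed distance from the unit circle. On the real axis this estimate holds up to the circle, because the contour can be deformed within the two discs. For $g^+$ the error vanishes at $0$, so it is even $O(\delta|\zeta|)$.

For real $\zeta$, the numbers $g_0^+(\zeta)-\zeta/2$ and $g_0^-(\zeta)+\frac1\pi\log|\zeta|$ are non-negative and have sum $|\zeta|/2$. This proves (ii) and (iii).
\end{proof}

\subsection{Construction of the curve}

\begin{proof}[Proof of Theorem~\ref{ABC}]
We choose first a small $\delta>0$ and then a large integer $\Lambda$, and put $N_k:=2\pi\Lambda^k$. Starting from $n_0=n_1=0$, $\sigma_0=1$, $\sigma_1=-1$, define
\[
n_{k+1}:=\epsilon_k(n_k'-n_{k-1}),\qquad\sigma_{k+1}:=\sigma_k'\sigma_{k-1},
\]
where $n_k',\sigma_k'$ belong to $N_k,n_k,\sigma_k,s_k$ by Lemma~\ref{split}. Inductively $|n_{k+1}|\le N_k$, so the lemma is applicable at every step $k\ge1$.

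\medskip\noindent
\emph{Step 1: a fixed point.}
Let $\mathcal K$ be the set of all sequences $(\theta_k,p_k,q_k)_{k\ge0}$ with these properties:
\begin{itemize}
\item[$\triangleright$] $\theta_k\in I_k$;
\item[$\triangleright$] $p_k$ is real and analytic for $|\zeta|>\frac12$, with $|p_k|\le\delta/2$, and $p_0=p_1=0$;
\item[$\triangleright$] $q_k$ is real and analytic for $|\zeta|<2$, with $q_k(0)=0$, $q_k'(0)=s_k$ and $|q_k-s_k\zeta|\le\delta/2$.
\end{itemize}
The set $\mathcal K$ is convex, and it is compact for componentwise locally uniform convergence. Given an element of $\mathcal K$, put $\Lambda_k:=\Lambda/|\theta_k|$, which lies between $\Lambda/6$ and $7\Lambda$. For $k\ge1$ let $\rho_k,g_k^\pm$ be the data from Lemma~\ref{split} for $h=p_k+q_k$. We wish to solve
\begin{align}
\Lambda^{-1}q_{k-1}(\Lambda_{k-1}\zeta)+\epsilon_k\Lambda\,q_{k+1}(\zeta/\Lambda_k)&=g_k^+(\zeta),\label{out}\\
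\Lambda^{-1}p_{k-1}(\Lambda_{k-1}\zeta)+\epsilon_k\Lambda\,p_{k+1}(\zeta/\Lambda_k)+\gamma_k&=g_k^-(\zeta),\label{in}
\end{align}
where $\gamma_k:=(n_{k-1}\log\Lambda_{k-1}-\epsilon_kn_{k+1}\log\Lambda_k)/N_k=O(\log\Lambda)$.

We read the first equation backwards in $k$ and the second one forwards. The function
\[
Q_k(\zeta):=g_k^+(\zeta)-\epsilon_k\Lambda q_{k+1}(\zeta/\Lambda_k)
\]
is $O(1)$ for $|\zeta|\le\frac23$, and $Q_k'(0)=s_k(\frac12-\epsilon_k\theta_k+O(\delta))$. Define a new sequence by $p_0^*=p_1^*=0$ and, for $k\ge1$,
\begin{gather*}
\theta_{k-1}^*:=s_k/Q_k'(0),\qquad q_{k-1}^*(\zeta):=\Lambda Q_k\bigl(|\theta_{k-1}^*|\zeta/\Lambda\bigr),\\
p_{k+1}^*(\zeta):=\epsilon_k\Lambda^{-1}\bigl(g_k^-(\Lambda_k\zeta)-\Lambda^{-1}p_{k-1}(\Lambda_{k-1}\Lambda_k\zeta)-\gamma_k\bigr).
\end{gather*}
By \eqref{intervals} we have $\theta_{k-1}^*\in I_{k-1}$ if $\delta$ is small. Further, $q_{k-1}^*(\zeta)=s_{k-1}\zeta+O(|\zeta|^2/\Lambda)$ and $p_{k+1}^*=O(\Lambda^{-1}\log\Lambda)$. For large $\Lambda$ we have thus defined a continuous map of $\mathcal K$ into itself. By the Schauder--Tychonoff theorem it has a fixed point, which we use from now on.

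\medskip\noindent
\emph{Step 2: the entire functions.}
Equation \eqref{out} holds for small $|\zeta|$ and continues $q_{k-1}(\Lambda_{k-1}\zeta)$ to $|\zeta|\le\rho_k$. Equation \eqref{in} holds for large $|\zeta|$ and continues $p_{k+1}(\zeta/\Lambda_k)$ to $|\zeta|\ge\rho_k$. Put $r_0:=1$, $r_{k+1}:=\Lambda_kr_k$, $\rho_0:=0$, and
\begin{gather*}
\Omega_k:=\{z:\rho_kr_k\le|z|\le\rho_{k+1}r_{k+1}\},\\
F_k(z):=\sigma_k(z/r_k)^{n_k}\exp\bigl(N_k(p_k+q_k)(z/r_k)\bigr).
\end{gather*}
Then $F_k$ and $F_{k+1}$ are analytic and zero-free near $\Omega_k$. By \eqref{out} and \eqref{in},
\[
F_{k-1}F_{k+1}^{\epsilon_k}=1+F_k\qquad\text{near }|z|=\rho_kr_k.
\]
By \eqref{glue}, the maps $\Psi_k(F_k,F_{k+1})$ on the sets $\Omega_k$ fit together to a real entire map $(A,B,C)\colon\C\to\mathbb S$.

Each of $A,B,C$ coincides with $F_k$ on $|z|=r_k$ for all $k$ in some residue class modulo $10$. On this circle, $\log|F_k(z)|=N_k(s_k\Re z/r_k+O(\delta))$. So the three functions are non-constant, and their maximum modulus on such a circle is at most $e^{2N_k}$. The product of five consecutive $|\theta_k|$ is less than $0.95$, whence $r_{k+5}\ge\Lambda^5r_k/0.95$. Since $N_{k+5}=\Lambda^5N_k$, the orders of $A,B,C$ are less than one.

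\medskip\noindent
\emph{Step 3: estimates on the real axis.}
Put $\tau_k:=s_kN_k/r_k$, so that $\tau_{k+1}/\tau_k=\theta_k$. For real $x$ write $\log|F_j(x)|=a_j(x)+b_j(x)$ with
\[
a_j(x):=n_j\log|x/r_j|+N_jp_j(x/r_j),\qquad b_j(x):=N_jq_j(x/r_j).
\]
The definition of $\mathcal K$ gives $a_j(x)=O(\delta|\tau_jx|)$ for $|x|>r_j/2$, and $b_j(x)=\tau_jx+O(\delta|\tau_jx|)$ for $|x|<2r_j$. Let $k\ge1$ and $x\in\Omega_k\cap\R$. Equations \eqref{out} and \eqref{in} say that
\begin{align*}
b_k(x)+\epsilon_{k+1}b_{k+2}(x)&=N_{k+1}\,g_{k+1}^+(x/r_{k+1}),\\
a_{k-1}(x)+\epsilon_ka_{k+1}(x)&=n_k'\log|x/r_k|+N_k\,g_k^-(x/r_k).
\end{align*}
Differentiating the first one at $0$ gives $\tau_k+\epsilon_{k+1}\tau_{k+2}=(\frac12+O(\delta))\tau_{k+1}$. Lemma~\ref{split}\,(iii) now yields, with some $\eta,\eta'\in[0,\frac12]$ depending on $x$,
\begin{align*}
\log|F_k(x)|&=\tau_kx+\eta\,|\tau_{k+1}x|+O(\delta|\tau_kx|),\\
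\log|F_{k+1}(x)|&=\tau_{k+1}x+\epsilon_k\eta'\,|\tau_kx|+O(\delta|\tau_kx|).
\end{align*}
Note that $|\tau_kx|\ge N_k/2$ is large. Using \eqref{values}, we verify the last column of the table; congruences are modulo $5$.
\begin{itemize}
\item[$\triangleright$] If $k\equiv1$, then $|\theta_k|<0.2$. So $|F_k(x)|\ne1$.
\item[$\triangleright$] If $k\equiv3$, then $|\theta_k|>0.6$. So $|F_{k+1}(x)|\ne1$.
\item[$\triangleright$] If $k\equiv2$, then $\tau_k>0$ and $-5.8<\theta_k<-5.7$. For $x>0$ we get $\log|F_k(x)|\ge0.9\tau_kx$ and $|F_{k+1}(x)|<1$. For $x<0$ we get $\log|F_{k+1}(x)|\ge5\tau_k|x|$ and $\log|F_k(x)|\le2\tau_k|x|$. In both cases $F_k(x)+F_{k+1}(x)\ne-1$.
\end{itemize}
Thus $(A,B,C)$ omits the value $(-1,-1,-1)$ on $\R$.

\medskip\noindent
\emph{Step 4: the sign.}
By \eqref{ident}, any two of the real numbers $AB-1$, $BC-1$, $CA-1$ have a non-negative product, and all three vanish only at $(-1,-1,-1)$. Hence their sum has no zero on $\R$. At $z=0$ we have $(A,B,C)=\Psi_0(1,-1)=(-1,-1,-2)$, where the sum is positive. Therefore $AB,BC,CA\ge1$ on $\R$. So $A,B,C$ have no real zeros and remain negative.
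\end{proof}

\section{An example with four turning points}

\begin{theorem}\label{counter}
Let $\nu\in\{0,\dots,4\}$. There are reduced Hamiltonians $H\ne\tilde H$ on finite intervals with
\[
\nu(H)=\nu,\qquad\nu(\tilde H)=4-\nu,\qquad W_H=W_{\tilde H}.
\]
There are also reduced Hamiltonians $H\ne\tilde H$ on $(0,\infty)$ with these numbers of turning points and $q_H=q_{\tilde H}$.
\end{theorem}

\subsection{Two lemmas}

For $w,w'\in\C^2$ put $[w,w']:=\det(w,w')$ and $\langle w,w'\rangle:=-i[w,\overline{w'}]$. The second form is Hermitian with determinant $-1$, and $\langle w,w\rangle=2\Im(w_1\overline{w_2})$. A matrix of determinant one preserves it if and only if the matrix is real.

\begin{lemma}\label{RH}
Let $p,p'>0$ and $s$ be measurable functions on $\R$ with $pp'+|s|^2=1$. Assume that $\log p$ and $\log p'$ are locally bounded and Poisson integrable. Then there are $f,g\colon\C_+\to\C^2$, whose components lie in the Smirnov class and are locally square integrable on $\R$, such that
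\[
[f,g]=1,\qquad f_1/f_2\in\cN,\qquad-g_1/g_2\in\cN,
\]
and $\langle f,f\rangle=p$, $\langle g,g\rangle=-p'$, $\langle g,f\rangle=s$ a.e.\ on $\R$.
\end{lemma}

\begin{proof}
Multiplying $f$ by an outer function and dividing $g$ by it, we reduce to the case $p=1$. We pass to the unit disc and, by a constant matrix in $SL_2(\C)$, to the form $|w_1|^2-|w_2|^2$. We look for $f=(\alpha,\gamma)^T$ and $g=(\beta,\delta)^T$ with
\begin{gather}
\delta=\overline\alpha+s\gamma,\qquad\beta=\overline\gamma+s\alpha\qquad\text{on the circle},\label{aak1}\\
\alpha\delta-\beta\gamma=1,\qquad|\gamma|\le|\alpha|,\qquad|\beta|\le|\delta|\qquad\text{in the disc}.\label{aak2}
\end{gather}
These relations imply that on the circle $|\alpha|^2-|\gamma|^2=1$, $|\delta|^2-|\beta|^2=1-|s|^2$ and $\beta\overline\alpha-\delta\overline\gamma=s$, as required.

First let $\|s\|_\infty<1$, and let $P_-$ be the projection of $L^2$ onto $L^2\ominus H^2$. By the contraction principle there are $\alpha,\gamma\in H^2$ with
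\[
\alpha=1-\overline{P_-(s\gamma)},\qquad\gamma=-\overline{P_-(s\alpha)}.
\]
Then \eqref{aak1} defines $\beta,\delta\in H^2$, and $\gamma(0)=0$. The function $\alpha\delta-\beta\gamma\in H^1$ has the real boundary values $|\alpha|^2-|\gamma|^2$, so it is constant. The constant is positive because $\|\gamma\|<\|\alpha\|$, and we scale it to $1$. On the circle,
\[
\Re(\alpha\delta+\beta\gamma)=|\alpha\delta|^2-|\beta\gamma|^2\ge\max\bigl\{|\delta|^2,\ (1-|s|^2)|\alpha|^2\bigr\},
\]
and the left-hand side has mean value $1$. In particular $\Re(\alpha\delta)\ge\frac12$. So $\alpha$ and $\delta$ are outer, and \eqref{aak2} follows.

In general, apply this to $\theta s$ with $\theta<1$, and let $T$ be outer with $|T|^2=1-|s|^2$. The last display shows that $T\alpha,T\gamma,\beta,\delta$ lie in the unit ball of $H^2$. Take weak limits along a sequence $\theta\to1$. The relations \eqref{aak1}, multiplied by $|T|^2$, persist by weak convergence, and \eqref{aak2} persists by pointwise convergence in the disc. The asserted regularity holds because $\log|T|$ is locally bounded on $\R$.
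\end{proof}

\begin{lemma}\label{merge}
Let $X\in\cC$ and $m\in\cS(X)$, and assume that $\log\Im m$ is Poisson integrable on $\R$. Then $X=UV^{-1}$ with $U,V\in\cM_0$ and $m\in V\star\cN$.
\end{lemma}

\begin{proof}
By Theorem~\ref{order} it suffices to find a second element of $\cS(X)$. Let $(c,d)$ be the second row of $X$, and put $\hat m:=X\star m$ and $g:=cm+d$. Then $g$ is zero-free and of bounded type in $\C_+$, and $\Im\hat m=\Im m/|g|^2$ on $\R$. By Jensen's inequality, $\log^+(1/\Im m)$ and $\log^+(1/\Im\hat m)$ have harmonic majorants in $\C_+$. The same is true of $\log^+|1/g|$ and $\log^+|c/g|$. Hence there is a zero-free analytic function $\varepsilon$ on $\C_+$ with
\[
|\varepsilon|\le\Im m,\qquad2|c\varepsilon|\le|g|,\qquad2|\varepsilon|\le|g|^2\Im\hat m.
\]
Since $X\star(m+\varepsilon)=\hat m+\varepsilon/(g(g+c\varepsilon))$, we have $m+\varepsilon\in\cS(X)$.
\end{proof}

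\subsection{A closed hexagon}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $A,B,C$ be as in Theorem~\ref{ABC}. They are non-constant and of order less than one, so they have zeros. As they are real and negative on $\R$, each of them has a zero in $\C_+$. Below, indices are taken modulo six.

\medskip\noindent
\emph{Step 1: six vectors.}
Write $(C+1)/(B+1)=P/Q$, where $P,Q$ are real entire functions of order less than one without common zeros. By \eqref{ident},
\[
(A+1)P=(AC-1)Q,\qquad(A+1)Q=(AB-1)P.
\]
The first relation also gives $P+Q=A(CQ-P)$. So the functions
\[
c_2:=P,\qquad c_3:=\frac{A+1}P,\qquad c_4:=\frac{P+Q}A,\qquad c_5:=\frac{A+1}Q
\]
are entire. Put $v_1:=(1,0)^T$, $v_2:=(0,1)^T$ and $v_{j+1}:=c_jv_j-v_{j-1}$ for $j=2,\dots,5$. Then $[v_j,v_{j+1}]=1$ for $j\le5$, and
\begin{gather*}
[v_1,v_3]=P,\qquad[v_1,v_4]=A,\qquad[v_1,v_5]=Q,\qquad[v_1,v_6]=1,\\
[v_2,v_5]=c_3c_4-1=B,\qquad[v_3,v_6]=c_4c_5-1=C.
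\end{gather*}
Let $(u_1,\dots,u_6):=(v_1,v_2,-v_3,-v_4,v_5,v_6)$. These are real entire vectors of order less than one. For odd $i$ and even $j$, the determinant $[u_i,u_j]$ equals $1$ if $j=i\pm1$, and it is one of $-A,-B,-C$ if $j=i+3$. On $\R$ it is therefore at least $\kappa:=\min\{1,|A|,|B|,|C|\}$.

\medskip\noindent
\emph{Step 2: a separating form.}
Fix $x\in\R$. The three vectors $u_i(x)$ with odd index lie in an open half-plane. So there are $o_1,o_2$ among them with $[o_1,u_i]\ge0$ and $[u_i,o_2]\ge0$ for all odd $i$. Choose $e_1,e_2$ in the same way among the vectors with even index. Both choices can be made measurably in $x$. With $a:=o_2+e_1$ and $b:=e_2-o_1$ we obtain
\[
(-1)^{j+1}[u_j,a]\ge\kappa,\qquad[u_j,b]\ge\kappa,\qquad[a,b]\ge2\kappa.
\]
The Hermitian form
\[
\langle w,w'\rangle_x:=\frac{[w,a]\,\overline{[w',b]}+[w,b]\,\overline{[w',a]}}{[a,b]}
\]
has determinant $-1$. The number $(-1)^{j+1}\langle u_j,u_j\rangle_x$ lies between $\kappa^2/(2M^2)$ and $4M^4/\kappa$, where $M:=\max_j\|u_j(x)\|$. So it is positive, and its logarithm is locally bounded and Poisson integrable.

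\medskip\noindent
\emph{Step 3: six entire matrices.}
For each $j$ apply Lemma~\ref{RH} to the Gram matrix of $u_j,u_{j+1}$ in this form. Let $\Phi_j$ be the matrix that maps the vector with odd index to $f$ and the other one to $g$. Then $\det\Phi_j=1$, and
\[
\langle\Phi_j(x)w,\Phi_j(x)w'\rangle=\langle w,w'\rangle_x\qquad\text{for a.a.\ }x\in\R.
\]
Hence $V_j:=\Phi_1\Phi_j^{-1}$ has real boundary values. Its entries lie in the Smirnov class and are locally integrable on $\R$, so they extend by reflection to real entire functions. After multiplying $\Phi_j$ from the left by a constant matrix in $SL_2(\R)$, we have $V_j\in\cC$.

Let $m_j$ be the quotient of the first and second components of $\Phi_1u_j$, and set
\[
\cD_j:=\{V\in\cC:(-1)^{j+1}\,V^{-1}\star m_j\in\cN\}.
\]
By Lemma~\ref{RH} we have $V_j\in\cD_j\cap\cD_{j+1}$. For $V\in\cD_j$, the boundary imaginary part of $(-1)^{j+1}V^{-1}\star m_j$ equals $|\langle u_j,u_j\rangle_x|/(2|h(x)|^2)$ with some function $h$ of bounded type. So it is positive and has a Poisson integrable logarithm. In particular, $V^{-1}\star m_j$ maps $\C_+$ into the open upper half-plane for odd $j$, and into the open lower half-plane for even $j$. But $m_j$ and $m_{j+3}$ take the same value at a zero of $[u_j,u_{j+3}]$ in $\C_+$. Therefore
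\begin{equation}\label{disjoint}
\cD_j\cap\cD_{j+3}=\emptyset.
\end{equation}

\medskip\noindent
\emph{Step 4: the hexagon.}
Write $V\preceq V'$ if $V^{-1}V'\in\cM_0$. For odd $j$, the set $\cD_j$ contains with each element all smaller ones. For even $j$ it contains all larger ones, by \eqref{flip}.

Let $j$ be odd. Lemma~\ref{merge}, applied to $V_{j-1}^{-1}V_j$ and $V_j^{-1}\star m_j$, yields $Y_j\in\cD_j$ with $V_{j-1},V_j\preceq Y_j$. For even $j$ we conjugate by $D$ and obtain $Y_j\in\cD_j$ with $Y_j\preceq V_{j-1},V_j$. Consequently,
\[
Y_1\succeq Y_2\preceq Y_3\succeq Y_4\preceq Y_5\succeq Y_6\preceq Y_1.
\]
By (B1), $Y_j^{-1}Y_{j+1}$ is the monodromy matrix of a Hamiltonian $G_j$, which is positive for even $j$ and negative for odd $j$. The path $\Gamma_j\colon t\mapsto Y_jW_{G_j}(t,\cdot)$ runs monotonically from $Y_j$ to $Y_{j+1}$. So it stays in $\cD_j\cap\cD_{j+1}$. By \eqref{disjoint}, the paths $\Gamma_{j-1}$ and $\Gamma_{j+1}$ are disjoint.

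Join $G_1,\dots,G_6$ cyclically, and delete at each junction the largest fold. The two closed pieces that are deleted from $\Gamma_j$, possibly single points, lie on $\Gamma_{j-1}$ and $\Gamma_{j+1}$ respectively. Hence they do not meet, and a piece of positive length remains of each $G_j$. We obtain a Hamiltonian on a circle with exactly six turning points, without folds, and with monodromy matrix $I$.

Cut the circle at two turning points into arcs with $\nu+1$ and $5-\nu$ pieces. Let $H$ be the first arc, and let $\tilde H$ be the second arc with orientation and sign reversed. Both are reduced, $\nu(H)=\nu$, $\nu(\tilde H)=4-\nu$, and $W_H=W_{\tilde H}$ by \eqref{shift}. They differ on every initial interval, because the common starting point is not a fold.

Finally, $H$ and $\tilde H$ end with the same sign, which we may take to be positive. Appending the same positive Hamiltonian on a half-line to both gives the assertion about Weyl coefficients.
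\end{proof}

\end{document}
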